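\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ccal}{\mathcal{C}}

\begin{document}

\title{Analyzing the Graph Fourier Scan Statistic\\ with a Single Laplace Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the task of testing whether a signal, observed once in Gaussian noise
at every vertex of a graph, is constant or differs across a sparse cut.
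Sharpnack, Rinaldo and Singh introduced the graph Fourier scan statistic for
this task. Their main theorem bounds the statistic from above under the null
and from below under the alternative, in terms of the Laplacian spectrum.
We give a short, self-contained proof of that theorem. Both bounds come from
one Laplace transform, and the graph enters through one application of the
Cauchy--Schwarz inequality. The argument needs no convex duality, case
analysis, union bound or imported concentration inequality. It also gives
slightly more: the bound under the alternative holds at every signal-to-noise
ratio and has smaller constants. Finally, we show on a pair of cliques that
the constants attached to the signal are optimal.
\end{abstract}

\section{Introduction}

This article concerns the detection of an anomalous group of vertices in a
network from noisy measurements. The natural procedure is to scan over all
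candidate groups, but on a general graph there may be exponentially many.
Sharpnack, Rinaldo and Singh \cite{SRS16} proposed measuring the low-frequency
energy of the data instead, and proved that the resulting test is powerful
against every cluster with a sparse boundary. Our purpose is to prove their
theorem more simply.

We fix an undirected graph on $V=\{1,\dots,p\}$, $p\ge2$, with edge weights
$W_{j,k}=W_{k,j}\ge0$. The data are $\yb\sim N(\xb,\sigma^2\Ib_p)$, where the
signal $\xb\in\RR^p$ is unknown and $\sigma>0$ is known.

\subsection{Graph Fourier Scan Statistic}

The combinatorial Laplacian is the symmetric matrix $\Delta$ with
$\zb^\top\Delta\zb=\sum_{j<k}W_{j,k}(z_j-z_k)^2$ for all $\zb\in\RR^p$. Let
$0=\lambda_1\le\dots\le\lambda_p$ be its eigenvalues, with orthonormal
eigenvectors $\ub_1=\one/\sqrt p,\ub_2,\dots,\ub_p$. Given $\rho>0$, put
\[
w_i=\min\Big\{1,\frac{\rho}{\lambda_i}\Big\}\in(0,1],
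\qquad v=\sum_{i=2}^p w_i^2 ,
\]
where $w_i=1$ if $\lambda_i=0$. The \emph{graph Fourier scan statistic} (GFSS) is
\begin{equation}\label{eq:GFSS}
\hat t=\sum_{i=2}^p w_i\Big[\Big(\frac{\ub_i^\top\yb}{\sigma}\Big)^2-1\Big].
\end{equation}
As in \cite{SRS16}, the constant eigenvector is left out. The statistic is
written there in units in which the noise has variance one, and
\eqref{eq:GFSS} makes this normalization explicit.

\subsection{Related Work}

Scan tests for structured Gaussian means are analyzed in \cite{ABDL10,ACD11}.
The sparse-cut model and a spectral relaxation of its scan appear in
\cite{SRS13}, and the GFSS is a further relaxation.

The closest work is the original proof \cite[Appendix A]{SRS16}, which is the
only proof of the theorem that we have found. It quotes the null bound from
Laurent and Massart \cite[Lemma 1]{LM00}. Under the alternative it splits
$\hat t$ into the filtered signal energy, a Gaussian cross term and a centered
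$\chi^2$ sum. The two random terms are controlled by different tail
inequalities and joined by a union bound. The energy is bounded below through
a dual-norm formula, derived by Lagrangian duality, with one case for each of
the two alternatives. The resulting bound increases with the energy only when
the energy is large, and the theorem is stated for sufficiently large
$\mu/\sigma$, where $\mu$ is the signal strength.

The two random terms can also be handled together by the noncentral $\chi^2$
inequality of Birg\'e \cite{Bir01}, in the weighted form due to Bechar
\cite{Bec09} and to Laurent, Loubes and Marteau \cite{LLM12}; see
\cite{EMW18} for a comparison of such inequalities. This replaces two quoted
results by a stronger one. The signal then appears in both the mean and the
variance, with opposite effects, so one must still bound the energy, compare
the variance with it, and deal with the lack of monotonicity.

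We borrow from both lines of work. The Laplace transform of a Gaussian square
is classical, and it underlies all of these $\chi^2$ inequalities. Our
treatment of the null is the argument of \cite{LM00,BM98}, written out in
full. The normalized cut vector, and the observation that its squared norm
with weights $1/w_i$ is at most $2$, come from \cite{SRS13,SRS16}. What we
change is the point at which the cut is used. We apply it directly to the
Laplace transform, before any mean or variance has been extracted. There the
signal occurs in a single term of known sign, and one Cauchy--Schwarz
inequality disposes of it.

\subsection{Contributions}

(1) We prove the main theorem of \cite{SRS16} from first principles, in less
than a page.
(2) The same proof removes the requirement that $\mu/\sigma$ be large and
improves the constants under the alternative. It applies to every weighted
graph, connected or not.
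(3) We show that the constants multiplying the signal terms cannot be improved.

\section{Problem Setup}

For $\emptyset\ne C\subsetneq V$, write $\bar C=V\setminus C$ and
$\Wb(\partial C)=\sum_{j\in C,\,k\in\bar C}W_{j,k}$. The admissible clusters
are those of cut sparsity at most $\rho$,
\[
\Ccal(\rho)=\Big\{C:\ \frac{p\,\Wb(\partial C)}{|C||\bar C|}\le\rho\Big\}.
\]
To each cluster we attach its cut vector,
\[
\zb_C=\sqrt{\frac{|C||\bar C|}{p}}
\Big(\frac{\one_C}{|C|}-\frac{\one_{\bar C}}{|\bar C|}\Big).
\]
It is constant on each side of the cut and jumps by $\sqrt{p/(|C||\bar C|)}$
across it. Hence, for $C\in\Ccal(\rho)$,
\begin{equation}\label{eq:cut}
\one^\top\zb_C=0,\qquad \|\zb_C\|=1,\qquad
\zb_C^\top\Delta\zb_C=\frac{p\,\Wb(\partial C)}{|C||\bar C|}\le\rho .
\end{equation}
The null hypothesis $H_0$ says that $\xb$ is constant. There are two
alternatives in \cite{SRS16}, each with a signal strength $\mu>0$.

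\emph{Piecewise constant $H_1^{PC}$.} For some $C\in\Ccal(\rho)$ and
$b,\delta\in\RR$, we have $\xb=b\one+\delta\one_C$ and
$|\delta|\sqrt{|C||\bar C|/p}\ge\mu$.

\emph{Graph-structured $H_1^S$.} For some $C\in\Ccal(\rho)$, we have
$|\zb_C^\top\xb|\ge\mu$.

Since $\zb_C^\top(b\one+\delta\one_C)=\delta\sqrt{|C||\bar C|/p}$, the first
alternative is contained in the second, and it suffices to treat $H_1^S$.
Along a sequence of such problems, a test \emph{asymptotically distinguishes}
two hypotheses if both of its worst-case error probabilities tend to zero.

\section{Theoretical Analysis of the GFSS}

The following is the main theorem of \cite[Section 4.2]{SRS16}, in a slightly
stronger form.

\begin{theorem}\label{thm:main}
Let $\alpha,\gamma\in(0,1)$. Under $H_0$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:null}
\hat t\le 2\sqrt{v\log(1/\alpha)}+2\log(1/\alpha).
\end{equation}
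Under $H_1^{PC}$ or $H_1^S$, for every $\mu>0$, with probability at least
$1-\gamma$,
\begin{equation}\label{eq:alt}
\hat t\ge\frac{\mu^2}{2\sigma^2}
-2\sqrt{\Big(v+\frac{\mu^2}{2\sigma^2}\Big)\log(1/\gamma)} .
\end{equation}
\end{theorem}

The complete proof is in Appendix~\ref{app:proofs}. Inequality \eqref{eq:null}
is the null bound of \cite{SRS16}. Because $\sqrt{a+b}\le\sqrt a+\sqrt b$, the
right side of \eqref{eq:alt} is at least
\begin{equation}\label{eq:split}
\frac{\mu^2}{2\sigma^2}-\sqrt2\,\frac\mu\sigma\sqrt{\log(1/\gamma)}
-2\sqrt{v\log(1/\gamma)} .
\end{equation}
This in turn exceeds
\[
\frac{\mu^2}{2\sigma^2}-\frac{2\mu}\sigma\sqrt{\log(2/\gamma)}
-2\sqrt{v\log(2/\gamma)},
\]
which is the lower bound that \cite{SRS16} states for large $\mu/\sigma$.

\begin{remark}
The proof shows why \eqref{eq:alt} has this shape. Take $\sigma=1$. For $s>0$,
the signal multiplies $\EE e^{-s\hat t}$ by at most
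$\exp(-s\mu^2/2+s^2\mu^2/2)$, which is the Laplace transform of
$N(\mu^2/2,\mu^2)$. That is the law, under the alternative, of the
log-likelihood ratio for testing $\xb=0$ against $\xb=\mu\zb_C$ with $C$ known.
In this sense the GFSS does at least as well as an oracle whose statistic has
been corrupted by an independent copy of the null GFSS.
\end{remark}

Comparing the two bounds gives the detection rate of \cite{SRS16}, with
explicit constants.

\begin{corollary}\label{cor:snr}
Let $\alpha\in(0,1)$ and $L=\log(1/\alpha)$, and reject $H_0$ when
$\hat t>2\sqrt{vL}+2L$. Against $H_1^{PC}$ and $H_1^S$, both error
probabilities are at most $\alpha$ whenever
\[
\mu^2/\sigma^2\ge 8\sqrt{vL}+16L .
\]
In particular, the GFSS asymptotically distinguishes $H_0$ from these
alternatives if $\mu/\sigma=\omega(v^{1/4})$.
\end{corollary}

\section{A Specific Graph Model}

One may wonder whether so short an argument wastes something. Two weakly
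joined cliques show that, for the signal terms under $H_1^S$, it does not.

\begin{proposition}\label{prop:sharp}
Let $\sigma=1$. For each $n\ge2$ there are a connected graph on $2n$ vertices,
a value of $\rho$, and a signal in $H_1^S$ with $\mu=\sqrt n$, such that as
$n\to\infty$,
\[
v\to1\qquad\text{and}\qquad
\frac{\hat t-\mu^2/2}{\mu}\to N(0,1)\quad\text{in distribution.}
\]
\end{proposition}

Thus the coefficient $1/2$ in \eqref{eq:split} cannot be raised. If the
coefficient $\sqrt2$ could be replaced by $c$, we would get
$\Phi(-c\sqrt L)\le e^{-L}$ for all $L>0$, where $\Phi$ is the standard normal
distribution function. Letting $L\to\infty$ forces $c\ge\sqrt2$.

\section{Conclusion}

We derived both deviation bounds for the GFSS from its Laplace transform. The
only property of the graph that we used is that a sparse cut supplies a unit
vector, orthogonal to the constants, with Laplacian energy at most $\rho$. The
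proof therefore applies unchanged to any signal whose inner product with such
a vector is at least $\mu$ in absolute value. The adaptive test of
\cite{SRS16} and the estimates of $v$ for particular graph families are
separate results, which we have not revisited.

\appendix
\section{Proofs}\label{app:proofs}

Dividing $\yb$, $\xb$ and $\mu$ by $\sigma$, we assume that $\sigma=1$. All
sums run over $i=2,\dots,p$. The variables $Y_i=\ub_i^\top\yb$ are independent
$N(\theta_i,1)$ with $\theta_i=\ub_i^\top\xb$, and $\hat t=\sum w_i(Y_i^2-1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a<1/2$, completing the square in the Gaussian integral gives
\[
\log\EE e^{a(Y_i^2-1)}=-a-\tfrac12\log(1-2a)+\frac{a\theta_i^2}{1-2a}.
\]
The first two terms equal $\int_0^a\frac{2r}{1-2r}\,dr\le a^2/(1-2a_+)$, where
$a_+=\max\{a,0\}$. Take $a=sw_i$ and sum. Since $0<w_i\le1$,
\begin{equation}\label{eq:laplace}
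\log\EE e^{s\hat t}\le\frac{vs^2}{1-2s_+}
+s\sum\frac{\theta_i^2}{w_i^{-1}-2s}
\qquad\text{for all } s<\tfrac12 .
\end{equation}
By Markov's inequality, for each such $s$ and each $L>0$,
\begin{equation}\label{eq:markov}
s\hat t\le\log\EE e^{s\hat t}+L
\qquad\text{with probability at least } 1-e^{-L}.
\end{equation}

\emph{Under $H_0$}, every $\theta_i$ is zero. For $r>0$ and $s=r/(1+2r)$,
\eqref{eq:laplace} and \eqref{eq:markov} give
\[
\hat t\le\frac{vs}{1-2s}+\frac Ls=vr+\frac Lr+2L .
\]
With $L=\log(1/\alpha)$ and $r=\sqrt{L/v}$, this is \eqref{eq:null}.

\emph{Under $H_1^S$}, choose $C\in\Ccal(\rho)$ with $|\zb_C^\top\xb|\ge\mu$ and
put $c_i=\ub_i^\top\zb_C$. By \eqref{eq:cut}, we have
$\zb_C^\top\xb=\sum c_i\theta_i$, $\sum c_i^2=1$ and
$\sum\lambda_ic_i^2\le\rho$. Since $w_i^{-1}\le1+\lambda_i/\rho$, the
Cauchy--Schwarz inequality gives, for $s>0$,
\[
\mu^2\le\Big(\sum c_i^2\,(w_i^{-1}+2s)\Big)\sum\frac{\theta_i^2}{w_i^{-1}+2s}
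\le2(1+s)\sum\frac{\theta_i^2}{w_i^{-1}+2s}.
\]
Insert this into \eqref{eq:laplace} at $-s$, and use $1/(1+s)\ge1-s$:
\[
\log\EE e^{-s\hat t}\le vs^2-\frac{\mu^2}{2}\,s(1-s).
\]
Now \eqref{eq:markov} at $-s$ gives
\[
\hat t\ge\frac{\mu^2}2-\Big(v+\frac{\mu^2}2\Big)s-\frac Ls .
\]
With $L=\log(1/\gamma)$ and $s=\sqrt{L/(v+\mu^2/2)}$, this is \eqref{eq:alt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:snr}]
The type I error is controlled by \eqref{eq:null}. The alternatives shrink as
$\mu$ grows, so we may assume that $\mu^2/2=4\sqrt{vL}+8L$. Then
$v+\mu^2/2<(\sqrt v+3\sqrt L)^2$, so the right side of \eqref{eq:alt} with
$\gamma=\alpha$ exceeds $2\sqrt{vL}+2L$. This controls the type II error.

For the last claim we may assume that $\Ccal(\rho)$ is nonempty. Then
$\lambda_2\le\rho$ by \eqref{eq:cut}, so $v\ge1$. Take
$L=\mu^2/(24\sqrt v)\to\infty$. Once $L\ge1$, we have
$8\sqrt{vL}+16L\le24L\sqrt v=\mu^2$, and the first claim applies.
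\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
On any graph, take $C\in\Ccal(\rho)$ and put $c_i=\ub_i^\top\zb_C$ and
$\kappa=\sum c_i^2/w_i$. The signal with coefficients
$\theta_i=\mu c_i/(\kappa w_i)$ has $\zb_C^\top\xb=\mu$, so it lies in $H_1^S$.
Writing $Y_i=\theta_i+\xi_i$, we find
\[
\hat t=\frac{\mu^2}{\kappa}+\frac{2\mu}{\kappa}\sum c_i\xi_i
+\sum w_i(\xi_i^2-1).
\]
The first sum is standard normal, and the second has mean zero and variance
$2v$. As $\mu=\sqrt n$, it suffices to arrange that $1/\kappa=1/2+O(1/n)$ and
$v\to1$.

Take two disjoint $n$-cliques with unit weights, so that $\lambda_2=0$ and
$\lambda_i=n$ for $i\ge3$. Let $C$ be one clique with a vertex removed, and let
$\rho=2n/(n+1)$ be its cut sparsity. Then $w_2=1$ and $w_i=2/(n+1)$ for
$i\ge3$, while \eqref{eq:cut} gives $1-c_2^2=\rho/n=2/(n+1)$. Hence
\[
\kappa=c_2^2+1=\frac{2n}{n+1},\qquad v=1+\frac{8(n-1)}{(n+1)^2},
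\]
as required. To make the graph connected, add weight $\eta>0$ to every pair of
vertices. This keeps the eigenvectors and adds $2n\eta$ to
$\lambda_2,\dots,\lambda_p$ and to the cut sparsity of $C$, which we again take
as $\rho$. Both $\kappa$ and $v$ are continuous at $\eta=0$, so the two
estimates persist if $\eta=\eta_n$ is small enough.
\end{proof}

\end{document}
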